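\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\nil}{\ensuremath{\mathsf{nil}}}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}}
\newcommand{\BPP}{\ensuremath{\mathrm{BPP}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Inf}{Inf}

\title{Temporal Clustering with Optimal Displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In temporal clustering, $t$ successive point sets are to be covered within radius
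$r$ by $k$ centers, each moving at most $\delta$ per step. Dey, Rossi and
Sidiropoulos obtained radius $2r$ either with $k$ centers and displacement
$\delta+2r$, or with $2k$ centers and displacement $\delta+r$. With displacement
$\delta$, they used $k\ln n$ centers for $n$ points.

We obtain $k$ centers and displacement $\delta+r$ simultaneously, with radius
$3r+2\delta$. With displacement $\delta$ we use $(1+\ln t)k$ centers for radius
$3r$, and $(\ln t+\ln\ln n+O(1))k$ centers for radius $2r$. We then show that
$\delta+r$ is a sharp threshold for every ratio $r/\delta$. Below it, no constant
radius factor can be achieved with $(1-\eta)k\ln t$ centers unless
$\mathrm{P}=\NP$. Finally, assuming the Unique Games Conjecture and
$\NP\not\subseteq\BPP$, one cannot have radius below $3r$ and displacement below
$\delta+2r$, even with $1.134k$ centers and two time steps.
\end{abstract}

\tableofcontents

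\section{Introduction}
When a population is surveyed repeatedly, a separate clustering of each survey
may say little about how the population evolves, since the clusters of one survey
need not resemble those of the next. Dey, Rossi and Sidiropoulos~\cite{DRS}
introduced \emph{temporal clustering} to address this. Every snapshot must be
covered by $k$ balls of radius $r$, and the center of a ball may travel at most
$\delta$ between snapshots. They showed that in polynomial time some of these
requirements have to be relaxed, and they asked for a better understanding of
where the problem turns from hard to tractable.

In this paper we locate this transition for the $k$-center objective. It occurs
exactly when the centers are permitted to move $\delta+r$. At that displacement
$k$ centers suffice. Below it, a logarithmic factor more are needed.

\paragraph*{Related work}
The closest work is \cite{DRS}, whose results we recall in
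Section~\ref{sec:contribution}. To our knowledge its trade-offs have not been
improved since. For a single snapshot, the best radius factor is $2$ for
{\sc $k$-Center} and $3$ for {\sc $k$-Supplier} \cite{HS85,HS86}. Chuzhoy et
al.~\cite{CGHKKKN} showed that $3$ remains the threshold for {\sc $k$-Center} when
some points are forbidden as centers. Deng, Li and Rabani~\cite{DLR} studied a
supplier version of our problem in which the movement bound must be met exactly.
They gave a $3$-approximation for two snapshots and ruled out every factor for
three. Chakrabarty, Conroy and Sarkar~\cite{CCS} found the same dichotomy for
fixed centers in a changing metric. The lower bounds of \cite{DLR,CCS} do not
allow the centers any extra movement, which is the resource that we study.

\subsection{Problem formulations}
We use the model of \cite{DRS}. A \emph{temporal-sampling} $P$ of \emph{length}
$t$ is a sequence $P(1),\ldots,P(t)$ of finite non-empty subsets of a metric space
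$(X,d)$, called \emph{levels}. Its \emph{size} is $n=\sum_i|P(i)|$. A
\emph{trajectory} $\tau$ picks one point $\tau(i)\in P(i)$ from each level, and its
\emph{displacement} is $\max_{i<t}d(\tau(i),\tau(i+1))$.

\begin{definition}
A \emph{$(k,r,\delta)$-clustering} of $P$ is a family of at most $k$ trajectories,
each of displacement at most $\delta$, such that for every $i\in[t]$ and
$p\in P(i)$ some member $\tau$ has $d(p,\tau(i))\le r$.
\end{definition}

\begin{definition}
An \emph{$(\alpha,\beta,\gamma)$-approximation} takes $P,k,r,\delta$ and outputs
either an $(\alpha k,\beta r,\gamma\delta)$-clustering of $P$ or \nil. It may output
\nil\ only if $P$ has no $(k,r,\delta)$-clustering.
\end{definition}

Throughout, $r,\delta>0$ and $\eps=r/\delta$. Thus $\gamma=1+\eps$ stands for
displacement $\delta+r$, and $\gamma=1+2\eps$ for displacement $\delta+2r$. We write
$H_m=1+\frac12+\cdots+\frac1m\le 1+\ln m$.

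\subsection{Our contribution}\label{sec:contribution}
The main theorem of \cite{DRS} provides three polynomial-time approximations, with
guarantees
\[
(1,\,2,\,1+2\eps),\qquad (\ln n,\,1,\,1),\qquad (2,\,2,\,1+\eps).
\]
That paper also proves that the factor $\ln n$ is essentially necessary when
$\beta<2$. Its lower bounds for $\beta\ge2$ concern $\alpha=1$ and displacements
below $r$. They leave open, for instance, whether a $(1,2,1+\eps)$-approximation or
a $(2,2,1+\eps/2)$-approximation exists.

\textbf{Algorithms.}
Our first algorithm has both the exact number of clusters of the first guarantee
above and the displacement of the third. Our other two keep the displacement exact
and replace $\ln n$ by a factor governed by the number of levels. Each pays for
this in the radius.

\begin{theorem}\label{thm:alg}
Temporal clustering has the following polynomial-time algorithms:
\begin{enumerate}[ref={\thetheorem.\arabic*},topsep=2pt,itemsep=0pt]
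\item a $(1,\,3+2/\eps,\,1+\eps)$-approximation, and for $t\le3$ a
$(1,\,3,\,1+\eps)$-approximation; \label{thm:exactk}
\item an $(H_t,\,3,\,1)$-approximation; \label{thm:Ht}
\item a $(\ln t+\ln H_n+2,\,2,\,1)$-approximation. \label{thm:loglog}
\end{enumerate}
The algorithms in the first two items take $O(n^3)$ time.
\end{theorem}

The three items are proved in Sections~\ref{sec:exactk}, \ref{sec:Ht} and
\ref{sec:loglog}. The radius factor $3+2/\eps$ is at most $5$ when
$\delta\le r$, which is the range where $\delta+r$ and $\delta+2r$ differ most. It
tends to $3$ as $\delta/r\to0$.

\textbf{Inapproximability.}
One would like to have the first item with radius factor $2$, since a
$(1,2,1+\eps)$-approximation would subsume two of the three algorithms of
\cite{DRS}. We show that no factor below $3$ is possible. Let
$\omega=0.5671\ldots$ be the solution of $\omega=e^{-\omega}$.

\begin{theorem}\label{thm:hard}
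Fix any rational $\eps>0$ and consider only instances with $r/\delta=\eps$. Let
$\alpha,\beta,\gamma\ge1$ and $\eta>0$ be constants.
\begin{enumerate}[ref={\thetheorem.\arabic*},topsep=2pt,itemsep=0pt]
\item If $\gamma<1+\eps$, then $((1-\eta)\ln t,\,\beta,\,\gamma)$-approximation is
\NP-hard. \label{thm:hardlog}
\end{enumerate}
Assuming the Unique Games Conjecture, a polynomial-time
$(\alpha,\beta,\gamma)$-approximation for $t=2$ implies $\NP\subseteq\BPP$ in each
of the following cases:
\begin{enumerate}[resume,ref={\thetheorem.\arabic*},topsep=2pt,itemsep=0pt]
\item $\beta<3$, $\gamma<1+2\eps$ and $\alpha<2\omega=1.134\ldots$;
\label{thm:hardomega}
\item $\beta<3$, $\gamma<1+\eps$ and $\alpha$ is arbitrary. \label{thm:hardconst}
\end{enumerate}
\end{theorem}

The first item is proved in Section~\ref{sec:hardlog} and the others in
Section~\ref{sec:hardthree}. A proof of the Unique Games Conjecture has recently
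been announced \cite{OpenAI}; we nevertheless state it as a hypothesis. The last
item is a bicriteria form of the bound of \cite{CGHKKKN} for forbidden centers, and
is a by-product of our proof of the second.

\begin{corollary}\label{cor:main}
For approximations that use only $k$ trajectories, the following hold.
\begin{enumerate}[label=(\alph*),topsep=2pt,itemsep=0pt]
\item Let $\eps$ be fixed and assume $\mathrm{P}\ne\NP$. Some constant radius factor
is achievable in polynomial time if and only if $\gamma\ge1+\eps$.
\item Let $\eps$ be fixed and assume the Unique Games Conjecture and
$\NP\not\subseteq\BPP$. Some radius factor below $3$ is achievable in polynomial
time if and only if $\gamma\ge1+2\eps$.
\item For every $\eta>0$ there is a polynomial-time
$(1,\,3+2/\eta,\,(1+\eta)(1+\eps))$-approximation that works for all $\eps$.
\end{enumerate}
\end{corollary}
\begin{proof}
Parts (a) and (b) combine Theorems~\ref{thm:alg} and~\ref{thm:hard} with the
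$(1,2,1+2\eps)$-approximation of \cite{DRS}. For (c), use
Theorem~\ref{thm:exactk} when $\eps\ge\eta$. Otherwise
$1+2\eps\le(1+\eta)(1+\eps)$, so the algorithm of \cite{DRS} suffices.
\end{proof}

Table~\ref{tab:main} collects the bounds. In Theorem~\ref{thm:exactk} the
displacement is optimal, and the radius is optimal up to the additive term
$2\delta$. We have not been able to remove that term for $t\ge4$. In
Theorem~\ref{thm:Ht} the number of trajectories is asymptotically optimal, and the
radius is optimal among algorithms whose $\alpha$ depends only on $t$.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & $1\le\gamma<1+\eps$ & $1+\eps\le\gamma<1+2\eps$ & $\gamma\ge1+2\eps$\\ \hline
$1\le\beta<2$ & $\sim\ln n$ \cite{DRS} & $\sim\ln n$ \cite{DRS} & $\sim\ln n$ \cite{DRS}\\
$2\le\beta<3$ & $\gtrsim\ln t$, \ $\le\ln t+\ln\ln n+O(1)$ & $\ge 2\omega$, \ $\le2$ \cite{DRS} & $1$ \cite{DRS}\\
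$3\le\beta<3+2/\eps$ & $\sim\ln t$ & $\le2$ \cite{DRS}; \ $1$ if $t\le3$ & $1$ \cite{DRS}\\
$\beta\ge3+2/\eps$ & $\sim\ln t$ & $1$ & $1$ \cite{DRS}
\end{tabular}
\caption{The best $\alpha$ achievable in polynomial time, under the hypotheses of
Theorem~\ref{thm:hard}. Bounds without a citation are proved here.}\label{tab:main}
\end{table}

\textbf{Additional notation and preliminaries.}
A \emph{site} is a pair $(i,p)$ with $p\in P(i)$. A trajectory $\tau$ \emph{visits}
this site if $\tau(i)=p$, and \emph{serves} it if $d(\tau(i),p)\le r$. The directed
graph $G_\lambda(P)$ has the sites as vertices, with an edge from $(i,p)$ to
$(i+1,p')$ when $d(p,p')\le\lambda$. Its paths from level $1$ to level $t$ are the
trajectories of displacement at most $\lambda$. A \emph{$2r$-net} of a level is a
maximal subset whose pairwise distances exceed $2r$.

We use two known tools. The first is the flow network of \cite[Section~2.1]{DRS}.
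It is obtained from $G_\lambda(P)$ by joining a source to level $1$, joining level
$t$ to a sink, and splitting each prescribed site into an edge with lower bound $1$.
All capacities are infinite. A minimum integral flow gives the following.

\begin{lemma}[\cite{DRS}]\label{lem:flow}
Given a set $C$ of sites and $\lambda\ge0$, one can find in $O(n^3)$ time a smallest
family of trajectories of displacement at most $\lambda$ that visits every site of
$C$, or determine that there is no such family.
\end{lemma}

The second is the bound of Lov\'asz~\cite{Lov}: if all sets of a {\sc Set-Cover}
instance have at most $m$ elements, then the greedy algorithm uses at most $H_m$
times the weight of any fractional cover.

\section{Algorithms}

\subsection{Exact number of clusters: $(1,3+2/\eps,1+\eps)$-approximation}
\label{sec:exactk}
The algorithms of \cite{DRS} choose a net in each level and reroute the optimal
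trajectories through the net points. A trajectory that is rerouted in two
consecutive levels pays $r$ twice in the same step. We prevent this by choosing a
single net for all levels together.

Say that distinct sites $(i,p)$ and $(j,p')$ \emph{clash} if either
\[
i=j \text{ and } d(p,p')\le 2r,\qquad\text{or}\qquad
|i-j|=1 \text{ and } d(p,p')\le 2r+\delta.
\]

\textbf{Algorithm.}
\begin{description}[topsep=2pt,itemsep=0pt]
\item[Step 1: Choosing sites.] Greedily compute a maximal set $C$ of sites of which
no two clash.
\item[Step 2: Visiting them.] Apply Lemma~\ref{lem:flow} to $C$ with
$\lambda=\delta+r$. Output the resulting family if it exists and has at most $k$
members. Otherwise output \nil.
\end{description}

\begin{lemma}\label{lem:reroute}
Suppose that $P$ has a $(k,r,\delta)$-clustering $\cC$, and that no two sites of $C$
clash. Then at most $k$ trajectories of displacement at most $\delta+r$ suffice to
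visit all of $C$.
\end{lemma}
\begin{proof}
Assign each site of $C$ to a trajectory of $\cC$ that serves it. Suppose that
distinct sites $(i,c)$ and $(j,c')$ are assigned to the same $\tau$. Then
\[
d(c,c')\le 2r+d(\tau(i),\tau(j)),
\]
so they would clash if $|i-j|\le1$. Hence $|i-j|\ge2$.

Obtain $\tau'$ from $\tau$ by putting $\tau'(i)=c$ for each site $(i,c)$ assigned to
$\tau$. This is well defined. In every step of $\tau$ at most one endpoint has been
moved, and by at most $r$. So $\tau'$ has displacement at most $\delta+r$, and the
trajectories $\tau'$ together visit $C$.
\end{proof}

\begin{lemma}\label{lem:radius}
A family output in Step 2 is a $(k,3r+2\delta,\delta+r)$-clustering.
\end{lemma}
\begin{proof}
Only the radius needs proof. Sites of $C$ are visited. Any other site $(i,p)$
clashes with some $(j,c)\in C$, by maximality. Let $\sigma$ be an output trajectory
with $\sigma(j)=c$. If $j=i$, then $d(p,\sigma(i))\le2r$. If $|i-j|=1$, then
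\[
d(p,\sigma(i))\le d(p,c)+d(\sigma(j),\sigma(i))\le(2r+\delta)+(\delta+r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exactk}]
Lemma~\ref{lem:reroute} shows that \nil\ is output only when allowed, and
Lemma~\ref{lem:radius} gives the guarantee. Step 1 takes $O(n^2)$ time and Step 2
takes $O(n^3)$ time.

Now let $t\le3$. By repeating the last level we may assume that $t=3$. We treat the
two outer levels as in the two-level algorithm of \cite{DLR}. Compute a $2r$-net
$C(i)$ of each level, and form the network of Lemma~\ref{lem:flow} for the sites
$(2,c)$, $c\in C(2)$, with $\lambda=\delta+r$. For each $c\in C(1)$ add a vertex
that has an edge of lower bound $1$ from the source, and edges to all points of
$P(1)$ within $r$ of $c$. Add symmetric vertices for $C(3)$ next to the sink.

Given a $(k,r,\delta)$-clustering, reroute it through $C(2)$ as in
Lemma~\ref{lem:reroute}. Levels $1$ and $3$ are unchanged, and in each of them
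distinct net points are served by distinct trajectories. We thus obtain a feasible
flow of value at most $k$. Conversely, an integral feasible flow of value at most
$k$ splits into at most $k$ trajectories of displacement at most $\delta+r$. These
pass within $r$ of every net point, and so within $3r$ of every point.
\end{proof}

\subsection{Exact displacement: $(H_t,3,1)$-approximation}\label{sec:Ht}
In \cite{DRS} the greedy algorithm is run on all $n$ sites. Running it on net points
alone makes every set small.

\begin{proof}[Proof of Theorem~\ref{thm:Ht}]
Compute a $2r$-net of each level. Consider the {\sc Set-Cover} instance whose
elements are the sites of these nets, with one set for each trajectory of
displacement at most $\delta$, consisting of the elements that it serves. A
trajectory serves at most one element per level, so every set has at most $t$
elements. If $P$ has a $(k,r,\delta)$-clustering, then $k$ sets form a cover, and
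the greedy algorithm finds a cover with at most $H_tk$ sets. We output \nil\ if it
fails to do so. Every point is within $2r$ of a net point in its level, so a cover
has radius at most $3r$.

As in \cite{DRS}, a greedy step is a heaviest path computation in the acyclic graph
$G_\delta(P)$. The weight of a site is $1$ if it is within $r$ of a net point of its
level that is not yet served, and $0$ otherwise. There are at most $n$ steps, each
taking $O(n^2)$ time.
\end{proof}

\subsection{Exact displacement and radius $2r$}\label{sec:loglog}
Here we use the fact that the centers of a fractional solution are themselves
points that must be covered. We first serve almost all of these centers. Whatever is
then left at distance more than $2r$ has a very light fractional cover. A similar
idea appears in Archer's algorithm for {\sc Asymmetric $k$-Center} \cite{Archer}.

\textbf{Algorithm.}
\begin{description}[topsep=2pt,itemsep=0pt]
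\item[Step 1: A fractional solution.] By linear programming, find a flow of value
at most $k$ from level $1$ to level $t$ of $G_\delta(P)$ such that, for every site
$(i,p)$, the sites $(i,p')$ with $d(p,p')\le r$ carry total flow at least $1$.
Output \nil\ if there is none. Decompose the flow into a set $\cF$ of polynomially
many trajectories with weights $x_\sigma>0$.
\item[Step 2: Serving its centers.] Give each pair $(\sigma,i)\in\cF\times[t]$ the
weight $x_\sigma$. Call the pair \emph{open} while no selected trajectory serves the
site $(i,\sigma(i))$. For $\lceil k\ln(tH_n)\rceil$ rounds, select a trajectory of
$\cF$ that closes the largest weight of open pairs.
\item[Step 3: Finishing.] Let $Z$ be the set of sites $(i,p)$ with
$d(p,\tau(i))>2r$ for all selected $\tau$. Greedily select further trajectories of
$\cF$ until all of $Z$ is served.
\end{description}

\begin{lemma}\label{lem:light}
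After Step 2, the set $Z$ has a fractional cover by trajectories of $\cF$ of weight
at most $k/H_n$.
\end{lemma}
\begin{proof}
Initially the open pairs weigh at most $kt$. Each open pair would be closed by
trajectories of $\cF$ of total weight at least $1$, and all of $\cF$ weighs at most
$k$. By averaging, every round closes at least a $1/k$ fraction of the open weight.
At the end the open weight is therefore at most $kt\,e^{-\ln(tH_n)}=k/H_n$.

Let $\cB$ consist of the $\sigma\in\cF$ that occur in some open pair. Then
$\sum_{\sigma\in\cB}x_\sigma\le k/H_n$. Suppose that $\sigma\in\cF$ serves
$(i,p)\in Z$. If a selected trajectory served $(i,\sigma(i))$, it would be within
$2r$ of $p$. So $(\sigma,i)$ is open, and $\sigma\in\cB$. Hence the weights on $\cB$
form a fractional cover of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loglog}]
A $(k,r,\delta)$-clustering gives a feasible flow in Step 1. By
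Lemma~\ref{lem:light} and the bound of Lov\'asz, Step 3 selects at most $k$
trajectories. The total is at most $k\ln(tH_n)+1+k\le(\ln t+\ln H_n+2)k$. All
selected trajectories have displacement at most $\delta$, and the radius is at most
$2r$.
\end{proof}

\section{Inapproximability}
Both of our constructions have a set of intended trajectories of displacement
$\delta$. In Section~\ref{sec:hardlog}, leaving one of them costs an extra $r$, and
this is more than is allowed. In Section~\ref{sec:hardthree} a center can afford to
leave, but not in two consecutive levels.

\subsection{Inapproximability with displacement below $\delta+r$}\label{sec:hardlog}
Dinur and Steurer~\cite{DS} proved that for every $\eta>0$ it is \NP-hard to
approximate {\sc Set-Cover} within $(1-\eta)\ln N$, where $N$ is the size of the
instance and in particular is at least the number of elements. As in the reduction
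from hitting set in \cite{CCS}, we test one element at a time.

Take a feasible instance with $u$ elements and optimum $\kappa$. Form the disjoint
union of two copies of it, and call the resulting sets $S_1,\ldots,S_m$. Fix an
integer $h$ with $h\delta>\beta r$. The metric space is $[m]\times\mathbb{R}^2$ with
\[
d\big((j,z),(j',z')\big)=\|z-z'\|_\infty+r\cdot\mathbf{1}[j\ne j'].
\]

\textbf{Element gadgets.}
Level $i$ consists of the $m$ points $(j,(y_j(i),i\delta))$, $j\in[m]$. We call
$y_j(i)$ the \emph{height} of $j$. Each of the $2u$ elements $e$ receives its own
block of $2h$ consecutive levels, so that $t=4hu$. During this block the indices $j$
with $e\in S_j$ take the heights
\[
0,\ \delta,\ \ldots,\ (h-1)\delta,\ h\delta,\ (h-1)\delta,\ \ldots,\ \delta,
\]
and all other indices have height $0$. Let $\tau_j$ be the trajectory that always
uses index $j$. Its displacement is $\delta$.

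\begin{lemma}\label{lem:scyes}
$P$ has a $(2\kappa,r,\delta)$-clustering.
\end{lemma}
\begin{proof}
Take $\tau_j$ for every set $S_j$ in an optimal cover of the union. In the block of
$e$, some chosen set contains $e$, and some chosen set from the other copy does not.
So every point has the same height as a center of its level, and is within $r$ of
that center.
\end{proof}

\begin{lemma}\label{lem:scno}
If $\gamma<1+\eps$, then any $(k',\beta r,\gamma\delta)$-clustering of $P$ yields a
cover of the original instance by at most $k'/2$ sets.
\end{lemma}
\begin{proof}
Points of consecutive levels that have different indices are at distance at least
$\delta+r>\gamma\delta$. So every trajectory in the clustering is some $\tau_j$. The
block of $e$ has a level whose heights are $0$ and $h\delta>\beta r$. A point of
height $h\delta$ in this level can only be covered by a $\tau_j$ with $e\in S_j$.
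Hence the indices used form a cover of the union, and one of the two copies receives
at most half of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardlog}]
Run the approximation on $P$ for $k=1,2,\ldots$ until it outputs a clustering. By
Lemma~\ref{lem:scyes} this happens with $k\le2\kappa$. Lemma~\ref{lem:scno} then
gives a cover of size at most $(1-\eta)\ln(4hu)\cdot\kappa$. Since $h$ is a
constant, this is at most $(1-\eta/2)\ln u\cdot\kappa$ once $u$ is large, and
instances with bounded $u$ can be solved exactly.
\end{proof}

\subsection{Inapproximability with radius below $3r$}\label{sec:hardthree}
We build a graph whose vertices are \emph{facilities} and \emph{clients}, and use a
copy of it for each of two levels. Intended trajectories stay on one facility. With
displacement below $\delta+2r$, a trajectory can also stand on a client in one of
the two levels. Hardness for forbidden centers is therefore not enough, because half
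of the centers in each level may be forbidden ones. We need a graph that is
dominated by $k$ facilities in the \textsc{Yes} case, while in the \textsc{No} case
$k/2$ facilities and $k/2$ arbitrary vertices cannot even reach all clients in two
steps.

We start from the Unique Games Conjecture \cite{Khot} in its standard biregular form
(see \cite{KR,KKMO}). An instance is a biregular bipartite multigraph on $(A,Y)$
with a permutation $\pi_{ay}$ of $[L]$ on each edge $ay$. A labeling
$\Lambda:A\cup Y\to[L]$ satisfies $ay$ if $\pi_{ay}(\Lambda(y))=\Lambda(a)$. The
conjecture states that for every $\zeta>0$ there is an $L$ for which it is \NP-hard
to tell whether some labeling satisfies a $1-\zeta$ fraction of the edges, or none
satisfies more than a $\zeta$ fraction.

Let $\Omega$ be a finite set with the uniform measure. For $g:\Omega^L\to[0,1]$, let
$\Inf_\ell^{\le D}(g)$ be the degree-$D$ influence of coordinate $\ell$. It is convex
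in $g$ and at most $1$, and $\sum_\ell\Inf_\ell^{\le D}(g)\le D$. We use the
following special case of a theorem of Mossel \cite{Mossel}, as stated in
\cite[Section~2.3]{AM}.

\begin{theorem}[\cite{Mossel}]\label{thm:mossel}
Let $\mu$ be a pairwise independent distribution on $\Omega^q$ with uniform
marginals and full support. Draw $z_1,\ldots,z_q\in\Omega^L$ so that the tuples
$(z_1(\ell),\ldots,z_q(\ell))$, $\ell\in[L]$, are independent samples from $\mu$.
For every $\rho>0$ there are $\xi>0$ and $D$, not depending on $L$, such that every
$g:\Omega^L\to[0,1]$ with $\max_\ell\Inf^{\le D}_\ell(g)<\xi$ satisfies
\[
\Big|\E\prod_{j=1}^q g(z_j)-(\E g)^q\Big|\le\rho.
\]
\end{theorem}

\textbf{Tuples.}
The next lemma is the test of Austrin and Mossel \cite{AM} for the projective line,
applied to $[0,1]$-valued functions, together with the usual decoding of
\cite{KKMO}.

\begin{lemma}\label{lem:tuples}
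Let $Q$ be a prime, let $q=Q+1$, and let $\rho\in(0,1)$ be rational. Consider inputs
consisting of a finite set $V$ and a multiset $\cE$ of tuples from $V^q$, such that
each entry of a uniformly random $e\in\cE$ is uniform on $V$. Assuming the Unique
Games Conjecture, it is \NP-hard to distinguish the following cases.
\begin{description}[topsep=2pt,itemsep=0pt]
\item[\normalfont\textsc{Yes}:] There is $S\subseteq V$ with $|S|=|V|/Q$ such that
all but a $\rho$ fraction of the tuples have an entry in $S$.
\item[\normalfont\textsc{No}:] Every $f:V\to[0,1]$ satisfies
$\E_{e\in\cE}\prod_{j=1}^q f(e_j)\ge(\E f)^q-\rho$.
\end{description}
\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_q$ span the $q$ lines through the origin of $\FF_Q^2$. For uniform
$w\in\FF_Q^2$, the tuple $(\langle w,w_j\rangle)_{j\in[q]}$ is pairwise independent,
has uniform marginals, and always has a zero entry. Let $\mu$ output this tuple with
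probability $1-\rho/2$, and a uniform element of $\FF_Q^q$ otherwise. Take $\xi$ and
$D$ from Theorem~\ref{thm:mossel} for the error $\rho/2$, and choose $\zeta$ so that
$q\zeta\le\rho/2$ and $4D\zeta/\xi^2\le\rho/2$.

Given a unique game, put $V=Y\times\FF_Q^L$. To sample a tuple, choose $a\in A$
uniformly, choose $q$ independent uniform edges $ay_1,\ldots,ay_q$ at $a$, and draw
$z_1,\ldots,z_q$ as in Theorem~\ref{thm:mossel}. Output
$e_j=(y_j,\,z_j\circ\pi_{ay_j})$ for $j\in[q]$. By biregularity each $e_j$ is
uniform. Since $q$, $L$ and $\rho$ are constants, this distribution is the uniform
distribution on a multiset $\cE$ of polynomial size.

Suppose that $\Lambda$ satisfies a $1-\zeta$ fraction of the edges, and let
$S=\{(y,z):z(\Lambda(y))=0\}$. With probability at least $1-q\zeta-\rho/2\ge1-\rho$,
all $q$ sampled edges are satisfied and $z_j(\Lambda(a))=0$ for some $j$. In that
event $e_j\in S$.

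Suppose instead that no labeling satisfies more than a $\zeta$ fraction. Given $f$,
write $f_y=f(y,\cdot)$ and $g_a(z)=\E_{ay}f_y(z\circ\pi_{ay})$, the average being
over the edges at $a$. Then
\[
\E_{e}\prod_j f(e_j)=\E_a\,\E_{z_1,\ldots,z_q}\prod_j g_a(z_j).
\]
Call $a$ \emph{bad} if $\Inf_\ell^{\le D}(g_a)\ge\xi$ for some $\ell$, and in that
case give it such a label $\ell$. By convexity, at least a $\xi/2$ fraction of the
edges $ay$ at a bad $a$ have
$\Inf^{\le D}_{\pi_{ay}^{-1}(\ell)}(f_y)\ge\xi/2$. Each $f_y$ has at most $2D/\xi$
coordinates of influence at least $\xi/2$. Label $y$ by a random one of them, and
choose all remaining labels arbitrarily. In expectation this satisfies at least a
$\Pr[a\text{ is bad}]\cdot\xi^2/(4D)$ fraction of the edges, so
$\Pr[a\text{ is bad}]\le\rho/2$. Applying Theorem~\ref{thm:mossel} to the other $a$,
and then Jensen's inequality, we get
\[
\E_{e}\prod_j f(e_j)\ge\E_a(\E g_a)^q-\rho\ge(\E f)^q-\rho.\qedhere
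\]
\end{proof}

We now turn the tuples into a graph $\cG$ on a set $F$ of facilities and a set of
clients. The same $k$ facilities will have to dominate both the clients and the other
facilities. Fix a rational $\theta\in(0,1)$ and a constant $\alpha\ge1$. Let $Q$ be
any prime so large that $s=4\alpha/Q$ satisfies
\begin{equation}\label{eq:Q}
s\le\theta/2\qquad\text{and}\qquad s\ln(e/s)\le\theta^2/(384\alpha).
\end{equation}
Put $q=Q+1$ and $\rho=\theta^{q+1}/(10Q)$, and let $(V,\cE)$ be an input as in
Lemma~\ref{lem:tuples}. Finally, let $b\ge\max\{q/\rho,\,Q^2\}$ be a sufficiently
large integer constant.

\textbf{Facilities.}
The set $F$ is the disjoint union of two copies $F_0,F_1$ of
$V\times\cE\times[b]$, each of size $N=|V||\cE|b$. The facility $(v,e,m)$ has
\emph{type} $v$ and owns $q$ \emph{ports}. Its $j$-th port is called a
$(v,e_j)$-port. For every $v,u\in V$, each of $F_0$ and $F_1$ has exactly
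\[
R=qb|\cE|/|V|\ge qb
\]
$(v,u)$-ports. Independently for every ordered pair $(v,u)$, choose a uniformly
random perfect matching between the $(v,u)$-ports of $F_0$ and the $(u,v)$-ports of
$F_1$. Join the owners of matched ports by an edge. Thus $(v,e,m)$ has at most $q$
neighbors in $F$, and their types are $e_1,\ldots,e_q$.

\textbf{Clients.}
There are $\lceil2\theta^{-q}|F|\rceil$ clients. Each of them independently picks a
uniform $e\in\cE$, and for each $j\in[q]$ is joined to an independent uniformly
random facility of type $e_j$. There are no edges between clients.

Set $k=\lfloor(1+\theta)|F|/Q\rfloor$. For a set $W$ of vertices, let $\Gamma[W]$ be
the set of facilities that lie in $W$ or have a neighbor in $W$. A single vertex $w$
has $|\Gamma[\{w\}]|\le q+1$.

\textbf{Analysis.}
We first treat the \textsc{Yes} case.

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, with probability at least $2/3$, the graph $\cG$ has a
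dominating set consisting of at most $k$ facilities.
\end{lemma}
\begin{proof}
Take the $|F|/Q$ facilities whose type is in $S$. They dominate every facility and
client whose tuple has an entry in $S$. At most $\rho|F|$ facilities remain. There
are at most $3\theta^{-q}|F|$ clients, so by Markov's inequality, with probability at
least $2/3$ at most $9\rho\theta^{-q}|F|$ of them remain. Add the remaining
facilities, and one neighbor of each remaining client. This adds at most
$10\rho\theta^{-q}|F|=\theta|F|/Q$ facilities.
\end{proof}

In the \textsc{No} case we prove two properties. The first says that $\Gamma[W]$ must
be nearly all of $F$ if $W$ is to reach every client in two steps.

\begin{lemma}\label{lem:clients}
In the \textsc{No} case, with probability at least $5/6$, every $U\subseteq F$ with
$|U|\ge\theta|F|$ contains all neighbors of some client.
\end{lemma}
\begin{proof}
Fix $U$, and let $f(v)$ be the fraction of the facilities of type $v$ that lie in
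$U$. Then $\E f\ge\theta$. A given client has all its neighbors in $U$ with
probability $\E_e\prod_jf(e_j)\ge\theta^q-\rho\ge\theta^q/2$. So the probability that
no client does is at most $e^{-|F|}$. The union bound over all $U$ gives
$(2/e)^{|F|}\le1/6$.
\end{proof}

The second says that a small set of facilities dominates little more than a random
set of the same size would. This is the behavior of the \textsc{No} instances in
Feige's lower bound for maximum coverage \cite{Feige}.

\begin{lemma}\label{lem:facilities}
In the \textsc{No} case, with probability at least $5/6$, every $T\subseteq F$ with
$|T|\le\alpha k$ satisfies
\[
\frac{|F\setminus\Gamma[T]|}{|F|}\ge\Big(1-\frac{|T|}{|F|}\Big)^q-\theta.
\]
\end{lemma}
\begin{proof}
Note that $\alpha k\le sN$. Fix $T_1\subseteq F_1$ with $|T_1|\le sN$, and let $Z$ be
the number of facilities in $F_0$ that have no neighbor in $T_1$.

We first bound $\E Z$. Let $\phi_v(u)$ be the fraction of the $(u,v)$-ports of $F_1$
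that are owned by $T_1$. Since $R|V|^2=qN$, the average of $\phi_v(u)$ over all $v,u$
is $|T_1|/N$. Reveal the partners of the ports of $(v,e,m)\in F_0$ one at a time.
Given the earlier ones, the $j$-th partner is not owned by $T_1$ with probability at
least $1-\phi_v(e_j)-q/R$. Hence this facility is counted by $Z$ with probability at
least $\prod_j(1-\phi_v(e_j))-q^2/R$, and $q^2/R\le\rho$. Average over $e$, using the
\textsc{No} property for $f=1-\phi_v$. Then average over $v$, using Jensen's
inequality. This gives
\[
\E Z\ge N\big((1-|T_1|/N)^q-2\rho\big).
\]

Next, $Z$ is determined by the partners of the ports owned by $T_1$. There are
$q|T_1|\le qsN\le6\alpha N$ such ports, and we reveal their partners one at a time.
Given the past, let $p$ and $p'$ be two possible values of the next partner.
Exchanging $p$ and $p'$ is a bijection between the matchings consistent with these
two outcomes. It replaces at most one element of the set of ports matched to $T_1$,
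and so changes $Z$ by at most $1$. The Doob martingale of $Z$ therefore has
differences at most $1$, and Azuma's inequality gives
\[
\Pr[Z<\E Z-\theta N/4]\le\exp\big(-\theta^2N/(192\alpha)\big).
\]
By \eqref{eq:Q}, there are at most $(e/s)^{sN}\le\exp(\theta^2N/(384\alpha))$ choices
of $T_1$. The same argument applies with $F_0$ and $F_1$ exchanged. Since $N\ge b$ is
large, with probability at least $5/6$ none of these deviations occurs.

In that event, let $|T|\le\alpha k$, and apply the bounds to $T\cap F_0$ and
$T\cap F_1$. By convexity of $x\mapsto(1-x)^q$, the fraction of facilities with no
neighbor in $T$ is at least $(1-|T|/|F|)^q-2\rho-\theta/4$. Removing $T$ itself loses
a fraction of at most $s/2\le\theta/4$. As $2\rho\le\theta/2$, the lemma follows.
\end{proof}

\textbf{The temporal-sampling.}
Take two copies of $\cG$, and give all their edges length $r$. Join the two copies of
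each facility by an edge of length $\delta$. Let $d$ be the shortest-path metric,
truncated at $3r+\delta$, and let $P(1)$ and $P(2)$ be the two copies. Projecting
paths to $\cG$ shows the following.
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
\item Two points of one level at distance less than $3r$ are at most two edges apart
in $\cG$.
\item A trajectory of displacement less than $\delta+2r$ is on a facility in at least
one of the two levels.
\item A trajectory of displacement less than $\delta+r$ is on a facility in both
levels.
\end{enumerate}

We can now complete the proof.

\begin{proof}[Proof of Theorems~\ref{thm:hardomega} and~\ref{thm:hardconst}]
The constants $\theta$ and $Q$ are chosen below, and depend only on $\alpha$. In the
\textsc{Yes} case, with probability at least $2/3$, the dominating set of
Lemma~\ref{lem:yes} gives a $(k,r,\delta)$-clustering whose trajectories stay on
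their facilities. We show that in the \textsc{No} case, if the conclusions of
Lemmas~\ref{lem:clients} and~\ref{lem:facilities} hold, there is no
$(\alpha k,\beta r,\gamma\delta)$-clustering. The approximation then distinguishes
the two cases of Lemma~\ref{lem:tuples} with probability at least $2/3$, so that
$\NP\subseteq\BPP$.

Suppose that there is such a clustering, with $m\le\alpha k$ trajectories. Let $W$ be
its set of centers in either level. By (i), every client $c$ is at most two edges
from some $w\in W$. Then $w=c$, or $w$ is a neighbor of $c$, or the two have a common
neighbor. All neighbors of $c$ are facilities, so in each case one of them lies in
$\Gamma[W]$. Lemma~\ref{lem:clients} now implies that
\begin{equation}\label{eq:small}
|F\setminus\Gamma[W]|<\theta|F|.
\end{equation}

Consider first $\gamma<1+\eps$. Put $x=\alpha(1+\theta)$, and choose $\theta$ so that
$e^{-x}>2\theta$. By (iii) we have $W\subseteq F$, so Lemma~\ref{lem:facilities} gives
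\[
\frac{|F\setminus\Gamma[W]|}{|F|}\ge\Big(1-\frac xQ\Big)^{Q+1}-\theta.
\]
For large $Q$ this exceeds $\theta$, contradicting \eqref{eq:small}.

Now let $\gamma<1+2\eps$ and $\alpha<2\omega$. Put $x=\alpha(1+\theta)/2$. Since
$e^{-\alpha/2}>\alpha/2$, we can choose $\theta$ so that $e^{-x}-x>2\theta$. By (ii),
in one of the levels at least $\lceil m/2\rceil$ trajectories are on facilities. In
that level $W=T\cup W'$, where $T\subseteq F$, $|T|\le\lceil m/2\rceil$ and
$|W'|\le\lfloor m/2\rfloor$. We have $m/2\le x|F|/Q$ and $|F|\ge Q^2$. Apply
Lemma~\ref{lem:facilities} to $T$, and the bound $|\Gamma[\{w\}]|\le Q+2$ to each
$w\in W'$, to get
\[
\frac{|F\setminus\Gamma[W]|}{|F|}\ge
\Big(1-\frac xQ-\frac1{Q^2}\Big)^{Q+1}-\theta-\frac{(Q+2)x}{Q}.
\]
As $Q\to\infty$ the right side tends to $e^{-x}-x-\theta>\theta$. For large $Q$ this
again contradicts \eqref{eq:small}.
\end{proof}

Repeating the last level extends both results to every $t\ge2$. In particular, the
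radius factor $3$ that Theorem~\ref{thm:exactk} gives for $t=2$ and $t=3$ is optimal
for every $\eps$.

\section{Conclusion}
For each fixed ratio $r/\delta$, displacement $\delta+r$ is necessary for any
constant-factor approximation, and is sufficient with only $k$ trajectories.
Displacement $\delta+2r$ is necessary and sufficient if those $k$ trajectories must
also have radius below $3r$.

Two gaps remain between these displacements. First, we do not know whether a
polynomial-time $(1,3,1+\eps)$-approximation exists for $t\ge4$, or even one whose
radius factor is a constant independent of $\eps$. Second, for radius $2r$ and
displacement $\delta+r$, the best factor in the number of trajectories lies between
our lower bound $2\omega$ and the upper bound $2$ of \cite{DRS}, and we have not
determined it.

\end{document}
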